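# The principal component spectrum of directed bond percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectrum of the uncentered principal component analysis (PCA) of one-dimensional directed bond percolation, without any scaling hypothesis. For $L$ sites of the infinite chain, at every bond probability and every time, the largest normalized eigenvalue lies between the density of non-empty samples and $8/3$ times that density. At the critical point we obtain every eigenvalue up to absolute constants, uniformly in size and time. In terms of exponents, the $k$-th eigenvalue at late times is $L^{-\beta/\nu_\perp}k^{\beta/\nu_\perp-1}$, and the Rényi-PCA entropies change behavior at order $1/(1-\beta/\nu_\perp)\approx1.337$. On a ring, the late-time law holds up to constants for the largest eigenvalue and up to logarithms for the others. Finally, the number of non-empty samples needed to measure the largest eigenvalue is its inverse, up to logarithms. At criticality this grows as about $L^{0.252}$, rather than $L$.

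## I. Introduction

Directed percolation is the basic universality class of transitions into an absorbing state [1]. Its exponents are known numerically to many digits, but the model is unsolved even in one dimension. Relations between its observables are therefore usually derived from a scaling ansatz and tested by simulation.

This also applies to the observables produced by unsupervised learning. Muzzi *et al.* [2] found numerically that the largest normalized eigenvalue $\pi_1$ of uncentered PCA reproduces the critical point and exponents of directed bond percolation (DBP). Park [3] then identified the PCA spectrum of a periodic system with its structure factor. For binary data, $\pi_1$ is thus the ratio of the second to the first moment of the density. This explains the findings of Ref. [2] when the density self-averages, while the critical finite-size regime is left to scaling theory. More recent studies treat the contact process [4] and quantum snapshots [5]. Power-law snapshot spectra [6] and links between PCA and coarse graining [7] have been discussed for other systems.

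Three questions remain. Does $\pi_1$ follow the order parameter when the density does not self-average? How large are the other eigenvalues, which determine the quality of low-rank approximations? How many samples are needed to see them?

Here we answer these questions for DBP. We bound the ratio of $\pi_1$ to the order parameter by explicit constants for all parameters (Theorem 1), determine the whole critical spectrum (Theorems 2 and 3), and find the sample threshold (Theorem 4). To our knowledge, none of these bounds has been proved before. The main inputs are a correlation inequality of van den Berg, Häggström and Kahn [8] and the box-crossing theorem of Duminil-Copin, Tassion and Teixeira [9].

Section II defines the model, and Sec. III introduces the datasets and two correlation estimates. Sections IV and V treat the infinite chain and the ring, and Sec. VI treats finite datasets. We conclude in Sec. VII. The geometric arguments are in the appendices.

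## II. Model

### 1. Directed bond percolation

The lattice consists of the points $(y,s)\in\mathbb Z^2$ with $y+s$ even, and row $s$ is the set of points with time coordinate $s$. Each bond $(y,s)\to(y\pm1,s+1)$ is open with probability $p\in(0,1)$, independently. At time $t\ge1$ we set $x_i=1$ if the $i$-th site of row $t$ is reached from row $0$ by an open path, and $x_i=0$ otherwise.

By time reversal, the $x_i$ have the same joint law as the indicators of the events that $(2i,0)$ is connected to row $t$. In this picture we say that site $i$ *survives* to time $t$.

We consider two geometries. The *window* consists of $L$ consecutive sites of the infinite chain. The *ring* is obtained by taking $y$ modulo $2L$, and its observables carry a superscript $\circ$. Appendix C discusses datasets that store both parities of $y+s$.

### 2. Observables and critical scales

Let $Z_\ell=x_1+\dots+x_\ell$ and define

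$$
\rho(t)=\langle x_1\rangle,\qquad P_\ell(t)=\mathbb P(Z_\ell>0),\qquad \rho_S(\ell,t)=\frac{\rho(t)}{P_\ell(t)} .
$$

Thus $\rho_S$ is the mean density of a non-empty block, the usual finite-size order parameter [10,11]. We often omit $t$. Since $P_\ell$ is non-decreasing and subadditive in $\ell$,

$$
1\le\rho_S(\ell)/\rho_S(\ell')\le 2\ell'/\ell\qquad(\ell\le\ell').\tag{1}
$$

Below, $c$ and $C$ are positive absolute constants that may change between occurrences. We write $f\asymp f'$ for $cf'\le f\le Cf'$.

Let $V_p(m,s)$ and $H_p(m,s)$ be the probabilities that an open path inside $[0,m]\times[0,s]$ crosses it vertically and from left to right, respectively. Theorem 1.3 and Remark 2.5 of Ref. [9] provide $b>0$ and integers $w_s\to\infty$ such that, for all $s\ge s_0$,

$$
V_{p_c}(w_s,3s),\ H_{p_c}(3w_s,s)\ge b,\qquad V_{p_c}(6w_s,s),\ H_{p_c}(w_s,3s)\le1-b.\tag{2}
$$

We take $s_0$ large enough that $w_s\ge3$ for $s\ge s_0$. The width $w_s$ is the critical correlation length at time $s$. The time and density associated with a length $\ell$ are

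$$
\tau(\ell)=\min\{s\ge s_0:w_s\ge\ell\},\qquad \rho_c(\ell)=\rho(\tau(\ell))\big|_{p=p_c}.
$$

**Lemma 1.** *At $p=p_c$ there is $a\in(0,1)$ such that, for $t\ge s_0$, $\ell\le\ell'$ and $j\ge1$,*

$$
\rho_S(\ell,t)\asymp\rho_c(\min\{\ell,w_t\}),\qquad\rho(t)\asymp\rho_c(w_t),\tag{3}
$$

$$
c(\ell'/\ell)^a\le\rho_c(\ell)/\rho_c(\ell')\le C\ell'/\ell,\tag{4}
$$

$$
1-P_{jw_t}(t)\le(1-b)^j.\tag{5}
$$

The proof is in Appendix A.

Our theorems do not assume that critical exponents exist. If $\rho(t)=t^{-\alpha+o(1)}$ and $w_t=t^{1/z+o(1)}$, then $\rho_c(\ell)=\ell^{-\kappa+o(1)}$ with $\kappa=\alpha z$. This is the exponent usually written $\beta/\nu_\perp\approx0.252$ [1].

## III. Methods and Datasets

### 1. Principal component analysis

A dataset is an $N_r\times L$ matrix $\mathbf X$ whose rows are independent copies of $(x_1,\dots,x_L)$. Let $\hat\pi_1\ge\hat\pi_2\ge\dots$ be the eigenvalues of $\mathbf X^T\mathbf X$ divided by its trace. As $N_r\to\infty$ they converge to

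$$
\pi_k=\lambda_k/(L\rho),
$$

where $\lambda_1\ge\dots\ge\lambda_L$ are the eigenvalues of $M_{ij}=\langle x_ix_j\rangle$. We write $\ell_k=\lceil L/k\rceil\le2L/k$.

Given the configuration at time $t-1$, the $x_i$ are independent, with means $q_i\le1-(1-p)^2$. Their conditional variances are at least $(1-p)^2q_i$, so $M\succeq(1-p)^2\rho I$. Hence, in both geometries,

$$
\pi_k\ge(1-p)^2/L.\tag{6}
$$

### 2. Correlation estimates

This subsection concerns the infinite chain, at arbitrary $p$ and $t$. Write $\mathbb P_i=\mathbb P(\,\cdot\mid x_i=1)$. We use the following fact.

> Under $\mathbb P_i$, the variables $\{1-x_j:j<i\}\cup\{x_j:j>i\}$ are positively associated.

This is Theorem 4 of Ref. [8], which holds for bond percolation on finite planar directed graphs with sources and targets on the outer face. We apply it to the backward light cone of a finite block, with row $0$ as the source and site $i$ as the target. The boundary cycle is completed by bonds of probability zero.

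**Lemma 2.** *Let $Z=Z_\ell$ and $\mu=\ell\rho_S(\ell)=\langle Z\mid Z>0\rangle$. Then*

$$
\langle Z^2\rangle\le(2\mu-1)\langle Z\rangle,\qquad\mathbb P(Z>u\mid Z>0)\le e^{2-u/\mu}.\tag{7}
$$

In particular, the moment ratio of non-empty blocks, of the kind studied numerically in Refs. [10,11], is always below $2$.

*Proof.* Fix an integer $j\ge0$ and put $e_j=\langle(Z-j)_+\rangle$. Let

$$
A_i=\{x_1=\dots=x_{i-1}=0\},\qquad B_i=\{x_{i+1}+\dots+x_\ell\ge j\}.
$$

Counting the active sites with these properties gives

$$
\rho\sum_{i=1}^\ell\mathbb P_i(A_i)=P_\ell,\qquad\rho\sum_{i=1}^\ell\mathbb P_i(B_i)=e_j,\qquad\rho\sum_{i=1}^\ell\mathbb P_i(A_i\cap B_i)=\mathbb P(Z>j).
$$

By association, $\mathbb P_i(A_i\cap B_i)\ge\mathbb P_i(A_i)\mathbb P_i(B_i)$. By translation invariance, both factors are non-increasing in $i$. Chebyshev's sum inequality therefore yields

$$
e_j-e_{j+1}=\mathbb P(Z>j)\ge\frac{P_\ell\,e_j}{\ell\rho}=\frac{e_j}{\mu}.
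$$

Thus $e_j\le(1-1/\mu)^j\langle Z\rangle$. Summing over $j$ gives $\langle Z(Z+1)\rangle/2\le\mu\langle Z\rangle$, the first claim.

The second claim is trivial for $u\le2\mu$. Otherwise take $j=\lfloor u-\mu\rfloor\ge u-2\mu$, so that $\mathbb P(Z>u)\le e_j/\mu\le P_\ell e^{-j/\mu}$. ∎

**Lemma 3.** *The function $g(r)=\mathbb P_0(x_r=1)$, $r\ge0$, is non-increasing, equals $\rho$ for $r>t$, and satisfies*

$$
g(r)\le\rho/P_{r+1}.\tag{8}
$$

*Proof.* For $r>t$ the two light cones are disjoint. For monotonicity we adapt a coupling known for the contact process (Ref. [12], Theorem VI.1.9).

Call a finite subset $A$ of a row *wider* than $B$ if $|A|=|B|$ and each gap between consecutive points of $A$ is at least the corresponding gap of $B$. Give the $i$-th points of $A$ and $B$ the same two bond variables, and list the endpoints of the open bonds from left to right. The gaps in the list of $A$ are at least those in the list of $B$. Delete repetitions from the list of $B$, and delete the corresponding entries for $A$. This shows that the offspring of $A$ contain a set wider than the offspring of $B$.

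By induction on $t$, the set $A$ is at least as likely to survive as $B$. The pair of sites $\{0,r\}$ survives with probability $2\rho-\rho g(r)$, so $g$ is non-increasing.

Finally, decompose $\{x_{r+1}=1\}$ according to the first active site among $1,\dots,r+1$. Association gives

$$
\rho\ge\rho\sum_{i=1}^{r+1}\mathbb P_i(A_i)\,g(r+1-i)\ge P_{r+1}\,g(r).\qquad∎
$$

## IV. Results for the infinite chain

### A. Largest normalized eigenvalue and low-rank approximations

**Theorem 1.** *In the window, for all $p$, $t$ and $1\le k\le L$,*

$$
\rho_S(L)\le\pi_1\le\tfrac83\rho_S(L),\qquad\pi_k\le\frac{16}{k}\rho_S(\ell_k),\tag{9}
$$

$$
\rho_S(\ell_k)\le\pi_1+\dots+\pi_k\le\left(\tfrac83+16\ln k\right)\rho_S(\ell_k).\tag{10}
$$

*Proof.* Put $h_R=g(R)-g(R+1)\ge0$. Then

$$
M_{ij}/\rho=\rho+\sum_{R\ge0}h_R\mathbf 1\{|i-j|\le R\}.
$$

Define $\Phi(\ell)=\sum_Rh_R\min\{2R+1,\ell\}$.

The $\ell\times\ell$ matrix $\mathbf 1\{|i-j|\le R\}$ has maximal row sum $\min\{2R+1,\ell\}$. Its mean row sum is $2R+1-R(R+1)/\ell$ for $R<\ell$, and $\ell$ otherwise. In both cases the mean is at least $3/4$ of the maximum. Lemma 2 then gives

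$$
\ell\rho+\Phi(\ell)\le\frac43\,\frac{\langle Z_\ell^2\rangle}{\langle Z_\ell\rangle}\le\frac83\,\ell\rho_S(\ell).\tag{11}
$$

Bounding $\lambda_1$ by the maximal row sum gives $\pi_1\le\rho+\Phi(L)/L\le\frac83\rho_S(L)$.

For $k\ge2$, regard $M/\rho$ as a principal submatrix of the circulant of size $2L-1$ whose entries are $g$ of the cyclic distance. At frequency $q=2\pi j/(2L-1)$, with $0<|j|<L$, this circulant has eigenvalue

$$
\sum_{R\le L-2}h_R\sum_{|r|\le R}e^{iqr}.
$$

The elementary bound

$$
\Big|\sum_{|r|\le R}e^{iqr}\Big|\le\min\{2R+1,\pi/|q|\}\qquad(|q|\le\pi)\tag{12}
$$

shows that this eigenvalue is at most $\Phi(L/|j|)$. Fewer than $k$ frequencies have $|j|<\lfloor k/2\rfloor$, and $\lfloor k/2\rfloor\ge k/3$. Cauchy interlacing gives

$$
L\pi_k\le\Phi(3L/k)\le3\Phi(\ell_k)\qquad(k\ge2).\tag{13}
$$

With Eq. (11), this proves the bound on $\pi_k$. Summation and Eq. (1) give the upper bound in Eq. (10).

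For the lower bounds, split the window into $k$ non-empty blocks of lengths $m\le\ell_k$. Their normalized indicator vectors are orthonormal. By Cauchy–Schwarz, each has Rayleigh quotient

$$
\langle Z_m^2\rangle/m\ge m\rho^2/P_m\ge m\rho\,\rho_S(\ell_k).
$$

The sum of these quotients is at most $\lambda_1+\dots+\lambda_k$. ∎

Equation (9) holds when $p$, $t$ and $L$ vary together in any way. Thus $\pi_1$ inherits every power law of the order parameter, including those that define $\beta$, $\nu_\perp$ and $z$. No separation between $\pi_1$ and the other eigenvalues is required.

The proof also shows that the best rank-$k$ approximation captures at most $\frac83+16\ln k$ times the weight captured by averaging over $k$ blocks. At $p_c$ this factor is bounded, by Eq. (15) below.

### B. The critical spectrum

**Theorem 2.** *In the window at $p=p_c$, for all $t\ge s_0$ and all $L$,*

$$
\pi_1\asymp\max\{\rho(t),\rho_c(L)\},\qquad\pi_k\asymp\frac{m_k}{L}\,\rho_c(m_k)\quad(2\le k\le L),\tag{14}
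$$

*where $m_k=\min\{\ell_k,w_t\}$. In particular, for $t\ge\tau(L)$ and every $k$,*

$$
\pi_k\asymp\rho_c(\lceil L/k\rceil)/k .
$$

*Proof.* The estimate for $\pi_1$ follows from Eqs. (3) and (9). Write $w=w_t$.

*Upper bound.* If $\ell_k\le w$, use Eqs. (3), (11) and (13). Otherwise use

$$
\Phi(\ell_k)\le\Phi(\infty)=\sum_{r\in\mathbb Z}[g(|r|)-\rho].
$$

The terms with $|r|<w$ sum to $\Phi(2w-1)\le2\Phi(w)\le Cw\rho_c(w)$. By Eqs. (5) and (8), each remaining term is at most $b^{-1}\rho\,(1-b)^{\lfloor|r|/w\rfloor}$. These terms sum to at most $Cw\rho\le Cw\rho_c(w)$.

*Lower bound.* Put $m=m_k$. For $i\le k$ we have $m\le m_i\le2L/i$. The upper bound and Eq. (4) give

$$
\sum_{i\le k}\pi_i\le C\rho_c(m)\Big[1+\frac{m^a}{L}\sum_{i=2}^k(2L/i)^{1-a}\Big]\le C_1\rho_c(m),\tag{15}
$$

because $km\le2L$.

Let $K\ge2$ be a constant to be chosen. If $m<K$, Eq. (6) suffices. Otherwise put $k'=\lceil KL/m\rceil\le L$, so that $\ell_{k'}\le2m/K$. Equations (10), (3) and (4) give

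$$
\sum_{i\le k'}\pi_i\ge cK^a\rho_c(m).
$$

Choose $K$ so that $cK^a\ge C_1+1$. Then $k'>k$ and

$$
k'\pi_k\ge\sum_{k<i\le k'}\pi_i\ge\rho_c(m).
$$

Since $k'\le2KL/m$, the lower bound follows.

Finally, $t\ge\tau(L)$ implies $\rho(t)\le\rho_c(L)$. Hence $w_t\ge cL$ by Eqs. (3) and (4), and $m_k\asymp\ell_k$. ∎

In terms of exponents, the spectrum for $t\ll L^z$ has three parts:

$$
\pi_k\sim\begin{cases}t^{-\alpha},&k=1,\\ t^{1/z-\alpha}/L,&2\le k\lesssim L/t^{1/z},\\ L^{-\kappa}k^{\kappa-1},&k\gtrsim L/t^{1/z}.\end{cases}
$$

For $t\gtrsim L^z$ only the last part remains. A spectrum at a single size and time therefore contains $\beta/\nu_\perp$ in its slope and the correlation length in the extent of its plateau.

### C. PCA entropies

The Rényi-PCA entropies of Ref. [2] are $S_n=(1-n)^{-1}\ln\sum_k\pi_k^n$, with $S_1=-\sum_k\pi_k\ln\pi_k$.

Take $p=p_c$ and $t\ge\tau(L)$. Using $\pi_k\le1/k$, Theorem 2 and Eq. (4), we get

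$$
0\le\ln L-S_1\le C\sum_k\frac1k\Big(\frac kL\Big)^a\ln\frac Lk\le C.
$$

For fixed $p>p_c$, the probability $1-P_\ell$ decays exponentially in $\ell$, uniformly in $t$ [13]. By Eq. (8), $\Phi(\infty)$ is then bounded. Hence $\pi_1=\rho+O(1/L)$, and all other eigenvalues are of order $1/L$ by Eqs. (6) and (13). Consequently

$$
S_1=(1-\rho)\ln L+O(1),
$$

with constants depending on $p$.

Thus $S_1/\ln L$ tends to its maximal value $1$ at $p_c$ and stays below it in the active phase. In a finite dataset, the entropy also cannot exceed the logarithm of the number of non-empty rows, which become rare in the absorbing phase. These facts account for the peak reported in Ref. [2].

If $\rho_c(\ell)=\ell^{-\kappa+o(1)}$, then at $p_c$ and $t\ge\tau(L)$ Theorem 2 gives $\sum_k\pi_k^n=L^{\max\{1-n,-n\kappa\}+o(1)}$. Therefore

$$
\lim_{L\to\infty}\frac{S_n}{\ln L}=\begin{cases}1,&n\le n_*,\\ n\kappa/(n-1),&n>n_*,\end{cases}\qquad n_*=\frac1{1-\kappa}\approx1.337.\tag{16}
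$$

Only the entropies of order above $n_*$ carry the critical exponent in their leading term.

## V. Results for the ring

On the ring, $M$ is circulant with non-negative entries, so $\pi_1^\circ=\langle Z_L^2\rangle^\circ/(L\langle Z_L\rangle^\circ)$ [3]. The planar inequality of Sec. III does not apply directly. In Appendix B we transfer its consequences from the infinite chain.

**Theorem 3.** *Let $L\ge4$.*

*(a) For all $p$ and $t$, with $V=V_p(2\lfloor L/4\rfloor,t)$,*

$$
\rho_S^\circ(L)\le\pi_1^\circ\le CV^{-7}\rho^\circ\le CV^{-7}\rho_S^\circ(L).
$$

*(b) For all $p\ge p_c$ and all $t$, we have $\pi_1^\circ\asymp\rho^\circ_S(L)$ and*

$$
\mathbb P^\circ(Z_L>u\mid Z_L>0)\le Ce^{-cu/(L\rho_S^\circ(L))}.
$$

*At $p=p_c$, moreover, $\pi_1^\circ\asymp\max\{\rho(t),\rho_c(L)\}$.*

*(c) At $p=p_c$, for all $t\ge\tau(L)$ and all $k$, the ratio of $\pi_k^\circ$ to $\rho_c(\ell_k)/k$ lies between $(\ln L)^{-C}$ and $(\ln L)^C$.*

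Part (a) applies on both sides of $p_c$, as long as the crossing probability $V$ is bounded below. Parts (b) and (c) include the quasistationary limit $t\to\infty$. Part (c) implies that Eq. (16) also holds on the ring.

## VI. Number of realizations

Empty rows do not affect $\hat\pi_k$. We therefore condition on the number $N_S\ge1$ of non-empty rows.

**Theorem 4.** *Consider the window at any $p$, or the ring at $p\ge p_c$. Let $L\ge4$, $0<\varepsilon<1$ and $1\le k\le L$.*

*(a) If $N_S\ge C\varepsilon^{-2}\pi_k^{-1}\ln^2(N_SL)$, then with probability at least $1-1/L$,*

$$
|\hat\pi_i-\pi_i|\le\varepsilon\pi_i\quad\text{for all }i\le k.\tag{17}
$$

*(b) If $N_S<1/(4\pi_k)$ and $\sum_{i<k}\pi_i\le1/4$, no dataset satisfies Eq. (17).*

*Proof.* (a) A non-empty row $x$ has second-moment matrix $M'=M/P_L$, with trace $\mu=L\rho_S(L)$ and eigenvalues $\mu\pi_i$. Its squared norm $Z_L$ has an exponential tail on the scale $\mu$, by Lemma 2 or Theorem 3(b).

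Replace by zero every row with $Z_L>u=C'\mu\ln(N_SL)$. For large $C'$, this changes the dataset with probability at most $L^{-2}$. It changes $M'$, in norm and in trace, by at most $\mu/N_S\le\varepsilon\mu\pi_k/20$.

We use the matrix Bernstein inequality [14] in the following form. Take $N$ i.i.d. positive semidefinite $L\times L$ matrices with $\|Y\|\le R$ and $\|\langle Y\rangle\|\le1$. For $\delta\le1$, their average differs from $\langle Y\rangle$ by more than $\delta$ in norm with probability at most $2Le^{-N\delta^2/(3R)}$.

Apply it to the truncated rows, with

$$
Y=Axx^TA,\qquad A=(M'+\mu\pi_kI)^{-1/2},\qquad R=u/(\mu\pi_k),\qquad\delta=\varepsilon/20.
$$

Apply it also to the truncated scalars $Z_L/\mu$. For large $C$, with probability at least $1-1/L$, the matrix $\hat M=\mathbf X^T\mathbf X/N_S$ then satisfies

$$
\pm(\hat M-M')\preceq\frac\varepsilon{10}(M'+\mu\pi_kI),\qquad|\operatorname{tr}\hat M-\mu|\le\frac{\varepsilon\mu}{10}.
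$$

By the min–max principle, the first $k$ eigenvalues have relative error at most $\varepsilon/5$. Division by the trace gives Eq. (17).

(b) At most $N_S$ empirical eigenvalues are nonzero. Equation (17) would thus imply

$$
\tfrac12\le1-\sum_{i<k}\hat\pi_i\le N_S\hat\pi_k\le2N_S\pi_k<\tfrac12.\qquad∎
$$

At $p_c$ and $t\ge\tau(L)$, the threshold for $\pi_1$ is therefore $1/\rho_c(L)\sim L^{0.252}$, up to logarithms. The bounds $\rho(t)\ge ct^{-1/5}$ and $w_t\ge ct^{2/5}$ of Ref. [9] show, with no assumption on exponents, that order $\sqrt L\ln^2L$ non-empty rows suffice at fixed $\varepsilon$. The condition $N_r>L$ adopted in Ref. [2] is thus not needed to measure $\pi_1$ in large systems.

## VII. Conclusions

We have proved that the largest normalized PCA eigenvalue of DBP is comparable to the finite-size order parameter, including where the density does not self-average. At criticality, the rest of the spectrum records the same order parameter on all smaller scales. This determines the quality of low-rank approximations, the PCA entropies and the required size of a dataset.

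Some questions remain open. On the ring, we have not removed the logarithms in Theorem 3(c), or the dependence on $V$ below $p_c$. For the parity-conserving model also studied in Ref. [2], the lower bound in Eq. (10) and Theorem 4(b) still hold, since they need only binary, translation-invariant data. Our upper bounds use the percolation representation and do not cover that model.

## Appendix A: Critical block densities

We prove Lemma 1 by gluing arguments of the kind used in Refs. [9,15]. Two paths cannot exchange their order without meeting, so the pointwise maximum of two open paths is open. We use Harris' inequality to intersect events that are all increasing or all decreasing.

*Regularity of the scales.* Splitting a box into $j$ strips and using Eq. (2) gives

$$
H_{p_c}(2jw_s,3s)\le(1-b)^j.\tag{A1}
$$

Since $H_{p_c}(3w_{s+1},s+1)\ge b$, it follows that $w_{s+1}\le Cw_s$. Hence $\ell\le w_{\tau(\ell)}\le C\ell$.

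A block of $jw_t$ sites supports $j$ disjoint boxes of width $w_t$ and height $t$. Each is crossed vertically with probability at least $b$, which proves Eq. (5).

*Gluing.* Fix $s_0\le s\le t$ and put

$$
w=w_s,\qquad u=2\lceil w/2\rceil,\qquad v=2\lfloor3w/2\rfloor,\qquad Q=[0,v]\times[0,s].
$$

Let $E$ be the event that $(u,0)$ is connected inside $Q$ to its right side. Suppose that $(u,0)$ survives to time $s$, that $[0,u]\times[0,s]$ is crossed vertically, and that $Q$ is crossed from left to right. The maximum of the first two paths starts at $(u,0)$ and stays in $y\ge0$. It either reaches $y=v$ or meets the third path, so $E$ occurs. Thus $\mathbb P(E)\ge b^2\rho(s)$.

Let $F$ be the event that some open path from $[u,v-u]\times\{0\}$ to row $t$ has an initial part inside $Q$ ending on its left side or top. The starting interval contains at least $w/3$ sites. Reflection symmetry and subadditivity give $\mathbb P(F)\ge P_w(t)/6$.

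Paths realizing $E$ and $F$ must meet. A path realizing $E$ also meets every vertical crossing of $[v-u,v]\times[0,3s]$. Therefore

$$
\rho(t)\ge\tfrac16b^2\rho(s)P_w(t),\qquad\rho(3s)\ge b^3\rho(s).\tag{A2}
$$

Let $s'\in\{s,s+1\}$ be even. Define $G$ as the intersection of three events: a vertical crossing of $[0,u]\times[0,3s]$, a left-right crossing of $Q+(0,s')$, and the translate of $F$ by $(0,s')$. By the same gluing, on $G$ there is an open path from $[0,u]\times\{0\}$ to row $t+s'$. Moreover,

$$
\mathbb P(G)\ge\tfrac16b^2P_w(t).\tag{A3}
$$

Equations (A2) and (A3) use only the lower bounds in Eq. (2). They therefore hold for all $p\ge p_c$, and also on the ring when $3w<2L$.

*Proof of Eq. (3).* Let $X$ be the event that the origin is connected inside $[-2w,2w]\times[0,s]$ to the top or a lateral side. Together with vertical crossings of the two halves of this box, $X$ implies survival to time $s$. Hence $\mathbb P(X)\le\rho(s)/b^2$, as in Ref. [15].

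By Eq. (A1) and independence, the origin reaches the block $2jw\le y<2(j+1)w$ of row $s$, for $j\ge0$, with probability at most $\mathbb P(X)(1-b)^{j-1}$. The same holds for the mirror image of this block. Summing over blocks gives

$$
\rho(s+t)\le C\rho(s)P_w(t).
$$

Since $\rho(s+t)\ge\rho(3t)\ge b^3\rho(t)$, this and Eq. (A2) yield $\rho_S(w_s,t)\asymp\rho(s)$.

For $\ell\le w_t$, take $s=\tau(\ell)$ and use Eq. (1). For $\ell\ge w_t$, Eq. (5) gives $\rho_S(\ell,t)\asymp\rho(t)\asymp\rho_S(w_t,t)$. This proves Eq. (3).

*Proof of Eq. (4).* The upper bound follows from Eqs. (1) and (3) with $t$ large.

For the lower bound, let $D$ be the event that $[-2w,4w]\times[0,s]$ has no vertical crossing and that neither of its lateral strips of width $2w$ is crossed outwards. Then $\mathbb P(D)\ge b^3$. On $D$, no site of $[0,2w]\times\{0\}$ survives to time $s$.

The translate of $G$ by $(4w,0)$ uses no bond of this box, so it is independent of $D$. Consequently

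$$
P_{3w}(t)\ge(1+b^5/6)P_w(t).
$$

Taking $s=\tau(\ell)$ gives $P_{C\ell}(t)\ge(1+c)P_\ell(t)$ for $\ell\le w_t$, with an integer $C$. Iterating this with $w_t\ge\ell'$ and applying Eq. (3) completes the proof. ∎

## Appendix B: Periodic boundary conditions

We prove Theorem 3. The lower bound in Eq. (10) holds on the ring with the same proof. Put $d=\lfloor L/4\rfloor$.

*Part (a).* Consider the $d$ sites in $[0,2d)\times\{0\}$ and the box $[-2d,4d]\times[0,t]$, which fits in the ring. Let $\tilde Z$ count those sites that are connected inside the box to its top or lateral sides. Its law is the same in both geometries.

In both geometries $Z_d\le\tilde Z$, with equality when the two lateral strips of width $2d$ are crossed vertically. For every non-decreasing $\varphi\ge0$, Harris' inequality therefore gives

$$
V^2\langle\varphi(Z_d)\rangle\le\langle\varphi(Z_d)\rangle^\circ\le V^{-2}\langle\varphi(Z_d)\rangle.\tag{B1}
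$$

Seven arcs of $d$ sites cover the ring, and $P_d\ge P_{d+1}/2\ge V/2$. By Lemma 2,

$$
\langle Z_L^2\rangle^\circ\le49V^{-2}\,\frac{2d^2\rho^2}{P_d}\le CV^{-7}(L\rho^\circ)^2.
$$

This proves (a).

*Part (b).* Bounded values of $L$ are trivial, here and in (c), by Eq. (6) and $\rho_S^\circ(L)\ge1/L$. Fix $\eta>0$ so small that, for large $L$, we have $w_{\tau(\ell)}\le d$ for all $\ell\le\lceil\eta L\rceil$. Put $s=\tau(\lceil\eta L\rceil)$.

For $t\le3s$ we have $V\ge b$. Part (a) and Eq. (B1) give $\pi_1^\circ\asymp\rho_S^\circ(L)\asymp\rho^\circ(t)\asymp\rho(t)$. The tail bound follows from Eqs. (7) and (B1) by a union bound over the seven arcs.

For $t>3s$, Eqs. (A2) and (A3) on the ring, with subadditivity, give

$$
\rho^\circ(t)\ge c\rho^\circ(s)P_L^\circ(t),\qquad P_L^\circ(t)\ge cP_L^\circ(t-s).\tag{B2}
$$

In the survival picture,

$$
Z_L(t)\le Z_L(s)\,\mathbf 1\{\text{row }s\text{ is connected to row }t\},
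$$

and the two factors are independent. Thus $\langle Z_L(t)^2\rangle^\circ\le C(L\rho^\circ(s))^2P_L^\circ(t-s)$. With Eq. (B2), this gives

$$
\pi_1^\circ\le C\rho^\circ(s)\le C\rho_S^\circ(L,t)\le C\pi_1^\circ.
$$

The same factorization transfers the tail bound from time $s$ to time $t$. At $p_c$ we have $\rho^\circ(s)\asymp\rho(s)\asymp\rho(3s)\asymp\rho_c(L)$, which proves the last assertion of (b).

*Part (c).* By (b), we may assume $k\ge2$. Put $T=\tau(\lceil L/\ln^2L\rceil)\le s$, and let $\zeta_j$ indicate that site $j$ survives to time $T$. Let $\Gamma$ be the maximal number of vertex-disjoint open paths from row $0$ to row $T$.

Call $j$ *lost* if $\zeta_j=1$ and $x_j=0$. A path surviving to time $t$ cannot meet a path from a lost site. The lost sites therefore cut the ring into arcs, and surviving paths from different arcs are disjoint up to time $T$. At most $\Gamma$ arcs contain a surviving site, and $x_j=\zeta_j$ on each arc.

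For $q\in2\pi\mathbb Z/L$ it follows that

$$
\Big|\sum_je^{iqj}x_j\Big|\le\Gamma W,\qquad W=\max_{\text{arcs }J}\Big|\sum_{j\in J}e^{iqj}\zeta_j\Big|.
$$

The left side vanishes unless row $T$ is connected to row $t$, an event independent of $\Gamma$ and $W$. The eigenvalue at frequency $q$ thus satisfies

$$
\lambda(q)\le P_L^\circ(t-T)\,\langle\Gamma^2W^2\rangle^\circ/L.\tag{B3}
$$

To bound $\Gamma$, cover the ring by $C\ln^2L$ blocks of $w_T$ sites. By the event $D$ of Appendix A, each block survives to time $T$ with probability at most $1-b^3$. By the van den Berg–Kesten inequality [16], it emits $j$ disjoint paths with probability at most $(1-b^3)^j$. Hence $\Gamma\le C\ln^4L$, except with probability $O(L^{-10})$.

To bound $W$, partition the ring into at most seven arcs of at most $d$ sites. By Eq. (A1), on each of them $\zeta$ can be coupled to agree with its infinite-chain version, except with probability $O(L^{-10})$.

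In the infinite chain at time $T$, the sequence $(m-r)_+g(r)$ is non-increasing. Decompose it into indicator functions as in Theorem 1. For $\pi/\ell\le|q|\le\pi$, Eqs. (12) and (11) then give

$$
\Big\langle\Big|\sum_{j=1}^me^{iqj}\zeta_j\Big|^2\Big\rangle\le m\rho(T)\sum_{|r|<\ell}g(|r|)\le Cm\rho(T)\,\ell\rho_S(\ell,T).
$$

With $\ell=2\ell_k$, this excludes fewer than $k$ frequencies.

We now use the Rademacher–Menshov argument. Every arc is a disjoint union of $O(\ln L)$ dyadic subintervals of the fixed arcs, and all these dyadic intervals have total length $O(L\ln L)$. Cauchy–Schwarz gives

$$
\langle\Gamma^2W^2\rangle^\circ\le CL(\ln L)^{10}\rho(T)\,\ell_k\rho_S(\ell_k,T)+O(L^{-6}).
$$

The error term is negligible because $\rho(T)\ge c/L$ and $\ell_k\rho_S(\ell_k,T)\ge1$.

By Lemma 1, $\rho(T)\le C\rho(s)\ln^2L$ and $\rho_S(\ell_k,T)\le C\rho_c(\ell_k)\ln^2L$. Also $\rho(s)P_L^\circ(t-T)\le C\rho^\circ(t)$. This follows from Eq. (B2) if $t>3s$, and from Eqs. (A2) and (B1) otherwise. Substitution in Eq. (B3) yields

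$$
\pi_k^\circ\le C(\ln L)^{14}\rho_c(\ell_k)/k.
$$

For the lower bound, Eqs. (A2) and (B1) give $\rho_S^\circ(\ell,t)\ge c\rho_c(\ell)$ for $\ell\le\lceil\eta L\rceil$. Equation (1) extends this to all $\ell\le L$. The lower-bound argument of Theorem 2 now applies with $m=\ell_k$, with $C_1=C(\ln L)^{14}$, and with $K$ a sufficiently large power of $\ln L$. ∎

## Appendix C: Two sublattices

The update rule written in Ref. [2] couples only sites with the same parity of $y+s$. On the infinite chain, or on a ring of even length, it produces two independent copies of our process.

If $L$ sites of each copy are stored, the spectrum is the union of those of $M+\rho^2\mathbf J$ and $M-\rho^2\mathbf J$, where $\mathbf J$ is the all-ones matrix. Since $0\preceq\rho^2\mathbf J\preceq M$, the largest normalized eigenvalue lies between $\pi_1/2$ and $\pi_1$. Both spectra interlace with that of $M$, so the late-time power law is unchanged.

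## References

[1] H. Hinrichsen, Adv. Phys. **49**, 815 (2000).

[2] C. Muzzi, R. S. Cortes, D. S. Bhakuni, A. Jelić, A. Gambassi, M. Dalmonte and R. Verdel, *Principal component analysis of absorbing state phase transitions*, arXiv:2405.12863.

[3] S.-C. Park, *Physical meaning of principal component analysis for classical lattice systems with translational invariance*, arXiv:2410.22682.

[4] L. T. Brito *et al.*, *Unsupervised machine learning of the contact process*, arXiv:2609.16506.

[5] D. Yadav, D. S. Bhakuni and B. K. Agarwalla, *Principal component analysis of wavefunction snapshots in non-equilibrium dynamics*, arXiv:2604.01140.

[6] Y. Imura, T. Okubo, S. Morita and K. Okunishi, *Snapshot spectrum and critical phenomenon for two-dimensional classical spin systems*, arXiv:1402.6767.

[7] S. Bradde and W. Bialek, *PCA meets RG*, J. Stat. Phys. **167**, 462 (2017).

[8] J. van den Berg, O. Häggström and J. Kahn, *Proof of a conjecture of N. Konno for the 1D contact process*, IMS Lecture Notes Monogr. Ser. **48**, 16 (2006), arXiv:math/0608216.

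[9] H. Duminil-Copin, V. Tassion and A. Teixeira, *The box-crossing property for critical two-dimensional oriented percolation*, Probab. Theory Relat. Fields **171**, 685 (2018), arXiv:1610.10018.

[10] R. Dickman and J. Kamphorst Leal da Silva, *Moment ratios for absorbing-state phase transitions*, Phys. Rev. E **58**, 4266 (1998).

[11] G. Pruessner, *Block scaling in the directed percolation universality class*, arXiv:0706.1144.

[12] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

[13] R. Durrett, *Oriented percolation in two dimensions*, Ann. Probab. **12**, 999 (1984).

[14] J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. **12**, 389 (2012).

[15] A. Sakai, *Hyperscaling for oriented percolation in 1+1 space-time dimensions*, arXiv:1709.08291.

[16] J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985).
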